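\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\orb}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Ker}{\mathcal K}
\newcommand{\Fock}{\mathcal F}
\newcommand{\univ}{\mathcal U}
\newcommand{\ract}{\mathbin{\triangleleft}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pol}{Pol}
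\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Strict quantization of infinite-dimensional coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct convergent invariant star products on coadjoint orbits of the Virasoro group and of loop groups, which are non-linear phase spaces of two-dimensional field theories. For the K\"ahler orbits $\mathrm{Diff}(S^1)/S^1$ and $\mathrm{Diff}(S^1)/\mathrm{PSL}_2(\R)$, taken in a non-quasianalytic Gevrey class, we find a complete locally convex algebra of functions that contains all local polynomial functionals of the stress tensor and carries a holomorphic family of continuous invariant products $*_\hbar$. As $\hbar\downarrow0$ these are asymptotic to the formal star product of Alekseev and Lachowska, and for small positive $\hbar$ the algebra acts on a unitary highest weight representation. For every coadjoint orbit of positive level of the smooth loop group of a compact simple group, we show that the formal star product of two polynomial functionals has a positive radius of convergence and continues meromorphically away from the critical level. The Virasoro case rests on a bound $\exp(CN^{5/6})$ for the Shapovalov pairing and its inverse in degree $N$.
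\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)}: 53D55, 17B68, 17B67, 17B08, 22E65.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Deformation quantization \cite{bffls} describes a quantum system by a non-commutative product on its classical observables. In the formal theory this product is a power series in $\hbar$ and nothing is said about convergence. A \emph{strict quantization} asks for more: one space of functions, and a family of actual products $*_\hbar$ on it, in which $\hbar$ is a number. Field theories are where such a result is most wanted, and where the fewest are available.

The C$^*$-algebraic constructions \cite{rieffel,nnp} integrate over a group or over the phase space, and so need finite dimensions. Beiser and Waldmann \cite{bw} proposed to look instead for locally convex algebras on which a formal star product converges. In infinite dimensions this has been achieved for vector spaces with constant or linear Poisson structures \cite{waldmann,sw,esw}. For curved phase spaces, Schmitt \cite{schmitt} carried it out on all semisimple coadjoint orbits of finite-dimensional semisimple Lie groups, and he names field theory as a reason for pursuing the approach. To our knowledge, no strict quantization of this kind has been constructed for a curved phase space of infinite dimension.

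The basic examples of such phase spaces are again coadjoint orbits. Those of the Virasoro group describe two-dimensional gravity, and those of loop groups the chiral Wess--Zumino--Witten model \cite{witten,as}. Alekseev and Lachowska \cite{al} obtained invariant formal star products from the canonical element of the Shapovalov pairing, in a setting that includes the Virasoro and Kac--Moody algebras. Schmitt proves convergence of their product in finite dimensions by three means: the series terminates on polynomials, the Casimir element gives a formula for its terms \cite{ostapenko}, and the group has a complexification. The first is lost in infinite dimensions, and for the Virasoro group all three are. In this paper we prove convergence for both families of groups.

Our first result replaces the explicit formula by an estimate. Identify all Verma modules of the Virasoro algebra with $U=\univ(\lie n_-)$, and give $U$ the Hilbert norm of one fixed unitary Verma module. For a weight $\chi=(c,h)\in\C^2$, let $K_{\chi,N}$ be the Shapovalov pairing in degree $N$ and $F_{\chi,N}$ its canonical element. Let $\Lambda$ be the set of weights with $c\notin(-\infty,1]$ whose Verma module is irreducible.

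\begin{maintheorem}\label{main:estimate}
We have $\norm{K_{\chi,N}}\le\exp(CN^{5/6})$ for $\chi\in\C^2$, and $\norm{F_{\chi,N}}\le\exp(CN^{5/6})$ for $\chi\in\Lambda$. The constant $C$ is independent of $N$ and locally uniform in $\chi$.
\end{maintheorem}

Because the exponent is less than one, we can work with test functions of arbitrarily small support. Fix $5/6<\sigma<1$. We call a function on the circle \emph{Gevrey} if its Fourier coefficients are $O(e^{-R|n|^\sigma})$ for every $R$, and write $G$ for the group of orientation preserving Gevrey diffeomorphisms. A weight $\lambda=(c,h)$ with $c>0$ and $h\ge0$ determines a K\"ahler coadjoint orbit $\orb_\lambda$. It is $G/S^1$ for $h>0$. For $h=0$ it is $G/\mathrm{PSL}_2(\R)$, the Gevrey part of the universal Teichm\"uller space.

\begin{maintheorem}\label{main:virasoro}
There is a complete locally convex algebra $\A(\orb_\lambda)$ of functions on $\orb_\lambda$, stable under $G$ and containing all local polynomial functionals of the stress tensor, with the following property. For
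\[
\hbar\in\C\setminus\big((-\infty,0]\cup[c,\infty)\big)
\]
outside a closed discrete subset $P_\lambda$ of this domain, the Alekseev--Lachowska series converges to an associative, continuous, $G$-invariant product $*_\hbar$ of Wick type on $\A(\orb_\lambda)$, which depends holomorphically on $\hbar$. The set $P_\lambda$ does not meet $(0,c)$, and is empty if $h=0$.
\end{maintheorem}

These products have the right classical limit on the whole algebra, and they come with Hilbert space representations. Write $J_\xi$ for the Hamiltonian of a Lie algebra element $\xi$.

\begin{maintheorem}\label{main:limit}
For all $f,f'\in\A(\orb_\lambda)$ there is an asymptotic expansion $f*_\hbar f'\sim\sum_r\hbar^rC_r(f,f')$ as $\hbar\downarrow0$, uniform on compact sets together with all left-invariant derivatives. The $C_r$ are the coefficients of the formal star product. In particular $C_0(f,f')=ff'$ and $C_1(f,f')-C_1(f',f)=i\{f,f'\}$.

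For $0<\hbar<c$, complex conjugation is an involution of $*_\hbar$ and all point evaluations are positive. Moreover, $\A(\orb_\lambda)$ has a $^*$-representation on a dense subspace of the unitary representation $\pi$ of highest weight $\lambda/\hbar$, in which $J_\xi$ acts as $\hbar\pi(\xi)$.
\end{maintheorem}

For loop groups we can use smooth loops, and the power series itself converges. Let $K$ be compact, simple and simply connected, with dual Coxeter number $h^\vee$.

\begin{maintheorem}\label{main:loop}
Let $\orb$ be any coadjoint orbit of level $k>0$ of the central extension of $LK=C^\infty(S^1,K)$. There is an $LK$-stable algebra $\Pol(\orb)$ of functions, containing all local polynomial functionals of the current, such that the formal star product of any two elements has a positive radius of convergence. Its sum extends meromorphically to $\hbar\in\C\setminus\{-k/h^\vee\}$. Outside a countable subset of $\R\setminus\{0\}$ it is an associative $LK$-invariant product on $\Pol(\orb)$, for which the functions $J_\xi/\hbar$ satisfy the affine commutation relations at level $k/\hbar$.
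\end{maintheorem}

Let us describe the methods and their origins. We compare Verma modules through the Fock modules of Feigin and Fuchs \cite{ff}. The main step is a lower bound for $\sum_{n>0}\norm{L_nv}^2$. Its classical meaning is that a real current with mean zero has to change sign, so its square cannot be nearly constant. One identity used there is a weighted variant of the operator $\sum a_{-n}L_n$ of \cite{amos}. Earlier work on the inverse Shapovalov pairing of the Virasoro algebra includes a formula in terms of singular vectors \cite{fqs}, and convergence results for its contractions in conformal blocks, obtained from Liouville theory \cite{gkrv,bgkrx} and from instanton sums \cite{lefloch}. We do not use them, since we need a norm bound on the whole tensor.

The Virasoro product is then built from Berezin's composition of covariant symbols \cite{berezin,cgr}. Berezin's space of symbols changes with $\hbar$ and requires unitarity. Main Theorem~\ref{main:estimate} provides a space that serves for all $\hbar$ at once. We pass to functions on the orbit by taking flat sections, in the spirit of Fedosov \cite{fedosov}. For loop groups we use the Casimir recursion of \cite{ostapenko,abrr}. Its convergence in evaluation representations inside the unit disc is well known \cite{es,ee}. We control its boundary values and multiply them with distributions, much as in perturbative algebraic field theory \cite{bf}.

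Several questions remain open. We do not claim that $5/6$ is optimal, and we treat neither smooth diffeomorphisms nor the non-K\"ahler Virasoro orbits. We do not show that the $C_r$ preserve $\A(\orb_\lambda)$, and the expansion in Main Theorem~\ref{main:limit} is not asserted in the topology of that algebra. As in \cite{schmitt}, our algebras contain unbounded observables and carry no C$^*$-norm.

\subsubsection*{Contents}
Section~\ref{sec:prelim} recalls the formal product and the facts needed about the Virasoro algebra. Section~\ref{sec:estimates} proves Main Theorem~\ref{main:estimate} and a version that is uniform as $\hbar\downarrow0$. Section~\ref{sec:virasoro} proves Main Theorems~\ref{main:virasoro} and~\ref{main:limit}. Section~\ref{sec:loop} treats loop groups and depends only on Section~\ref{subsec:al}.

\subsubsection*{Notation}
The letter $C$ denotes a constant that may change from line to line. It never depends on degrees or mode numbers, and it is locally uniform in all weights. Duals, quotients and tensor products of finite-dimensional Hilbert spaces carry their Hilbert norms. The coproduct of an enveloping algebra is $\Delta$. Elements of an enveloping algebra act on functions on a group as left-invariant differential operators, with the central generator $\mathbf c$ acting as zero.

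\section{Preliminaries}\label{sec:prelim}

We first recall the series that is to be summed, and then specialize to the Virasoro algebra.

\subsection{The Shapovalov pairing and the induced product}\label{subsec:al}

Let $\lie g=\lie n_-\oplus\lie g_0\oplus\lie n_+$ be a $\Z$-graded complex Lie algebra with finite-dimensional components. Let $\xi\mapsto\xi^t$ be an anti-involution that reverses degrees, and put $\omega(\xi)=-\xi^t$. Characters of $\lie g_0$ are assumed $t$-invariant and are extended by zero on $\lie n_\pm$. We identify the generalized Verma module $M(\chi)$ of a character $\chi$ with $U=\univ(\lie n_-)=\bigoplus_{N\ge0}U_N$. The \emph{Shapovalov pairing} $K_\chi$ is the symmetric bilinear form on it with $K_\chi(1,1)=1$ and $K_\chi(\xi u,u')=K_\chi(u,\xi^tu')$.

If $K_\chi$ is non-degenerate, choose dual homogeneous bases $u_i,u^i$. The \emph{canonical element} is $F_\chi=\sum_NF_{\chi,N}=\sum_iu_i\otimes u^i$. For $\chi=\lambda/\hbar$ and right $\lie g_0$-invariant functions $f,f'$ on a corresponding group, the \emph{Alekseev--Lachowska series} is
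\begin{equation}\label{eq:al}
f*_\hbar f'=\sum_{N=0}^\infty\ \sum_{u_i\in U_N}(u_if)\,(\omega(u^i)f').
\end{equation}
It differentiates $f$ only along $\lie n_-$ and $f'$ only along $\lie n_+$. On our orbits these span the two complex polarizations, and this is what \emph{Wick type} means.

\begin{theorem}[Alekseev--Lachowska {\cite[Sections 3 and 4]{al}}]\label{thm:al}
Assume that $\lambda([\,\cdot\,,\cdot\,])$ pairs $\lie n_+$ and $\lie n_-$ non-degenerately. Then each $F_{\lambda/\hbar,N}$ is rational in $\hbar$ and regular at $0$, and termwise Taylor expansion of \eqref{eq:al} gives an invariant formal star product. Whenever $K_{\lambda/\hbar}$ is non-degenerate, $\mathbf F=(1\otimes\omega)F_{\lambda/\hbar}$ is $\lie g_0$-invariant and
\begin{equation}\label{eq:cocycle}
\big((\Delta\otimes1)\mathbf F\big)(\mathbf F\otimes1)=\big((1\otimes\Delta)\mathbf F\big)(1\otimes\mathbf F)
\end{equation}
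holds in $\univ(\lie n_-)\otimes(\univ\lie g/\univ\lie g\cdot\lie g_0)\otimes\univ(\lie n_+)$, in each bidegree of the two outer factors.
\end{theorem}

We put $J_\xi(g)=\lambda(\Ad_{g^{-1}}\xi)$. Our $\lambda$ will be imaginary on the real Lie algebra, and the Poisson bracket of the orbit through $i\lambda$ satisfies $i\{J_\xi,J_{\xi'}\}=J_{[\xi,\xi']}$. With $\eta=\Ad_{g^{-1}}\xi$ and $\eta'=\Ad_{g^{-1}}\xi'$, the highest weight property gives
\[
(uJ_\xi)(g)=\hbar K_\chi(1,\eta u),\qquad(\omega(u)J_{\xi'})(g)=\hbar K_\chi(u,\eta'1).
\]
So $(J_\xi*_\hbar J_{\xi'})(g)=\hbar^2K_\chi(1,\eta\eta'1)$, and
\begin{equation}\label{eq:commutator}
J_\xi*_\hbar J_{\xi'}-J_{\xi'}*_\hbar J_\xi=\hbar J_{[\xi,\xi']}.
\end{equation}

\subsection{The Virasoro algebra}

Until the end of Section~\ref{sec:virasoro}, $\lie g$ is the Virasoro algebra:
\[
[L_m,L_n]=(m-n)L_{m+n}+\tfrac1{12}(m^3-m)\delta_{m+n,0}\,\mathbf c,\qquad L_n^t=L_{-n}.
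\]
A weight $(c,h)$ gives the values of $\mathbf c$ and $L_0$. Write $c=13+6(\beta+\beta^{-1})$ and $\beta=b^2$, and for $j,k\ge1$ put
\[
h_{jk}(c)=\frac{(b+b^{-1})^2-(jb+kb^{-1})^2}4=\frac{1-j^2}4\beta+\frac{1-k^2}{4\beta}+\frac{1-jk}2.
\]
We use two standard results \cite[Lecture 8]{kr}. The determinant of $K_{(c,h),N}$ is a non-zero constant times $\prod_{jk\le N}(h-h_{jk}(c))^{\dim U_{N-jk}}$. Further, let $\bar u$ denote conjugation of the coefficients of $u$ in a monomial basis. Then $K_{(c,h)}(\bar u,u)$ is positive semidefinite for $c\ge1$, $h\ge0$, and positive definite for $c>1$, $h>0$.

We give $U$ the norm $\norm u^2=K_{(2,1)}(\bar u,u)$, for which conjugation is isometric. Since $\dim U_N\le e^{C\sqrt N}$, it will not matter whether tensors are measured in the operator norm or the Hilbert norm.

If $c\notin(-\infty,1]$ we can take $\operatorname{Re}b>0$. Then $|h_{jk}(c)|\to\infty$ locally uniformly as $j+k\to\infty$, so $\Lambda$ is open. Moreover $h_{jk}(c)=0$ only for $j=k=1$. Put $U'=U/UL_{-1}$ and
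\[
Z_N(c,h)=\prod_{jk\le N}(h-h_{jk}(c)).
\]
This is a polynomial in $c$ and $h$, by the symmetry $\beta\mapsto\beta^{-1}$. We record a known consequence of the determinant formula.

\begin{lemma}\label{lem:poles}
The product $Z_NF_{(c,h),N}$ is a polynomial in $(c,h)$. If $c\notin(-\infty,1]$, then $K_{(c,0)}$ descends to a non-degenerate pairing on $U'$. The image of $F_{(c,h),N}$ in $U'\otimes U'$ is regular at $h=0$, and its value there is the canonical element of this pairing.
\end{lemma}

\begin{proof}
Fix $c$ and suppose that $h_{jk}(c)$ differs from all other $h_{j'k'}(c)$. At $h=h_{jk}(c)$ the radical begins in degree $jk$, with a singular vector that generates a free $U$-module. Put $x=h-h_{jk}(c)$. In a basis adapted to this submodule the pairing has the form
\[
\begin{pmatrix}A&xB\\xB^T&xD\end{pmatrix},
\]
where $D$ has size $\dim U_{N-jk}$. The determinant vanishes to exactly this order, so $A$ and $D$ are invertible at $x=0$. Hence the inverse has at most a simple pole, and its upper left block is $(A-xBD^{-1}B^T)^{-1}$.

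The supposition holds for all but countably many $c$. So the rational function $Z_NF_{(c,h),N}$ has no poles in codimension one and is a polynomial. For $j=k=1$ the supposition holds for every $c\notin(-\infty,1]$, and the submodule is $UL_{-1}$.
\end{proof}

\subsection{Virasoro coadjoint orbits}

Our Gevrey functions form the Gevrey--Beurling class of order $1/\sigma$, which is a Fr\'echet algebra. The group $G$ is a Fr\'echet Lie group \cite{kmr}. We identify $L_n$ with $-ie^{in\theta}\partial_\theta$, so that $\sum\xi_nL_n$ is real if $\bar\xi_n=-\xi_{-n}$. The adjoint action of $G$ on the central extension of its Lie algebra is push-forward, plus a central term given by the Schwarzian derivative.

For $\lambda=(c,h)$ with $c>0$ and $h\ge0$, the coadjoint orbit through $i\lambda$ is $\orb_\lambda=G/H$. Here $H$ is the rotation group if $h>0$ and $\mathrm{PSL}_2(\R)$ if $h=0$. See \cite{witten,ky} for this and for the K\"ahler structure. The \emph{stress tensor} at $gH$ is $T_g(\theta)=\sum_nJ_{L_n}(g)e^{-in\theta}$. A \emph{local polynomial functional} is a linear combination of functions
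\begin{equation}\label{eq:local}
g\longmapsto\int_{S^1}\varphi(\theta)\,T_g^{(k_1)}(\theta)\cdots T_g^{(k_r)}(\theta)\,d\theta
\end{equation}
with $\varphi$ Gevrey. Examples are the $J_\xi$ and the Hamiltonians of the KdV hierarchy.

To treat both orbits together, put $V=U$ if $h>0$ and $V=U'$ if $h=0$. For $\chi\in\C\lambda$, let $V(\chi)$ be $V$ with the module structure inherited from $M(\chi)$. When $h=0$, the symbols $K_\chi$ and $F_\chi$ and the series \eqref{eq:al} refer to $V$. This makes sense because $L_{\pm1}$ annihilate $H$-invariant functions. The coproduct is a module map $V(\chi+\chi')\to V(\chi)\otimes V(\chi')$, and therefore
\begin{equation}\label{eq:multiplicative}
K_{\chi+\chi'}(u,u')=(K_\chi\otimes K_{\chi'})(\Delta u,\Delta u').
\end{equation}

\section{Estimating the Shapovalov pairing}\label{sec:estimates}

Fock modules realize all weights on a single Hilbert space, and fail to be unitary only by terms of order $\sqrt N$. We combine this observation with a coercivity estimate to bound intertwiners between Fock modules. Main Theorem~\ref{main:estimate} follows from that bound.

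\subsection{Fock modules}

Let $\Fock=\bigoplus_N\Fock_N$ be the Fock space of the oscillators $a_n$, $n\ne0$, with $[a_m,a_n]=m\delta_{m+n,0}$ and $a_n^*=a_{-n}$. The vacuum $\Omega$ has norm one. All oscillator indices below are non-zero, and inner products are linear in the second variable. For $v\in\Fock_N$ and $n>0$,
\begin{equation}\label{eq:oscillators}
\sum_{k>0}\norm{a_kv}^2=N\norm v^2,\qquad\norm{a_{-n}v}^2=\norm{a_nv}^2+n\norm v^2.
\end{equation}
The operators $\ell_n=\frac12\sum_{k+l=n}{:}a_ka_l{:}$ form a unitary representation with central charge $1$. For $\mu,p\in\C$, the \emph{Fock module} $\Fock(\mu,p)$ is given by
\[
L_n=\ell_n+(p-n\mu)a_n\quad(n\ne0),\qquad L_0=\ell_0+\tfrac12(p^2-\mu^2).
\]
Its vacuum has weight $(1-12\mu^2,\frac12(p^2-\mu^2))$. Every weight occurs, and $c\notin(-\infty,1]$ means $\mu\notin\R$. The adjoint of $L_{-n}$ is the operator $L_n$ of $\Fock(-\bar\mu,\bar p)$.

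\begin{lemma}\label{lem:normal}
In a Fock module, or in a tensor product of two Fock modules, every vector $v$ of degree $N-n$ with $1\le n\le N$ satisfies
\[
\norm{L_{-n}v}\le\norm{L_nv}+Cn\sqrt N\,\norm v.
\]
\end{lemma}

\begin{proof}
If there are $d\le2$ factors, then
\[
\norm{\ell_{-n}v}^2-\norm{\ell_nv}^2=\big(2n(N-n)+\tfrac d{12}(n^3-n)\big)\norm v^2\le Cn^2N\norm v^2.
\]
By \eqref{eq:oscillators}, $\norm{(L_{\pm n}-\ell_{\pm n})v}\le Cn\sqrt N\norm v$.
\end{proof}

\subsection{A coercivity estimate}

\begin{proposition}\label{prop:coercive}
Let $\mu\notin\R$. There are $\gamma>0$ and $N_0$, locally uniform in $(\mu,p)$, such that
\[
\sum_{n>0}\norm{L_nv}^2\ge\gamma N^{3/2}\norm v^2
\]
for all $v\in\Fock(\mu,p)$ of degree $N\ge N_0$.
\end{proposition}

\begin{proof}
Let $\norm v=1$. With all sums taken over $n>0$, put
\[
D^2=\sum\norm{L_nv}^2,\quad D_0^2=\sum\norm{\ell_nv}^2,\quad E=\sum n^2\norm{a_nv}^2,\quad E_1=\sum n\norm{a_nv}^2.
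\]
Then $N\le E_1\le\sqrt{NE}\le E$. We bound $E$ and $D_0$ from above by a cubic identity, and from below by a quartic one.

For $n>0$ we have $\ell_n=\frac12\sum_{0<k<n}a_ka_{n-k}+\sum_{k>0}a_{-k}a_{n+k}$. Hence
\[
\sum_{n>0}n\,a_{-n}\ell_n=\frac12\sum_{k,l>0}(k+l)\big(a_{-k-l}a_ka_l+a_{-k}a_{-l}a_{k+l}\big)
\]
is Hermitian, and
\[
\operatorname{Im}\sum_{n>0}n\langle a_nv,L_nv\rangle=E_1\operatorname{Im}p-E\operatorname{Im}\mu.
\]
The Cauchy--Schwarz inequality gives $|\operatorname{Im}\mu|\,E\le\sqrt E\,D+|p|\sqrt{NE}$. Since also $D_0^2\le C(D^2+E)$, we obtain
\begin{equation}\label{eq:upper}
E+D_0^2\le C(D^2+N).
\end{equation}

Next, we have
\begin{equation}\label{eq:quartic}
\sum_{i+j+k+l=0}\Big(1+\frac{3l}k\Big)\,{:}a_ia_ja_ka_l{:}=0,
\end{equation}
because symmetry in $i,j,l$ allows us to replace $3l$ by $i+j+l=-k$. Only finitely many terms act on $\Fock_N$. For $n\ne0$ put $q_n=\sum_{k+l=n}(l/k)a_ka_l$ and $t_n=2\ell_n+3q_n$. The terms of \eqref{eq:quartic} with $k+l=0$ have expectation $-8\sum_{i,k>0}\norm{a_ia_kv}^2=-8(N^2-E_1)$. Grouping the others according to $k+l=\pm n$ gives
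\[
2(N^2-E_1)=\operatorname{Re}\sum_{n>0}\langle v,{:}\ell_{-n}t_n{:}\,v\rangle.
\]
For $n>0$ each term of $\ell_{-n}$ contains at most one annihilator, so Wick's theorem yields
\[
\sum_{n>0}\big(\ell_{-n}t_n-{:}\ell_{-n}t_n{:}\big)=\sum_{0<k<m}k\Big(2-\frac{3m}k-\frac{3k}m\Big)a_{-m}a_m.
\]
Each coefficient has modulus at most $4m$. Therefore
\begin{equation}\label{eq:lower}
2N^2\le6E+2D_0^2+3D_0\Big(\sum_{n>0}\norm{q_nv}^2\Big)^{1/2}.
\end{equation}

By Minkowski's inequality the last square root is at most $\sum_{0<|k|\le N}y_k/|k|$, where $y_k^2=\sum_{l>-k}l^2\norm{a_ka_lv}^2$. For $k>0$ let $x_k^2=\sum_{l>0}l^2\norm{a_ka_lv}^2$. From \eqref{eq:oscillators} we get
\[
\sum_{k>0}x_k^2\le NE,\qquad y_{-k}^2\le x_k^2+kE,\qquad y_k^2\le2x_k^2+k^4\norm{a_kv}^2.
\]
Consequently
\[
\sum_{0<|k|\le N}\frac{y_k}{|k|}\le\sum_{k=1}^N\Big(\frac{3x_k}k+\sqrt{\frac Ek}+k\norm{a_kv}\Big)\le C\sqrt{NE}.
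\]
Inserting this and \eqref{eq:upper} into \eqref{eq:lower} gives $N^2\le C\sqrt N(D^2+N)$, which proves the claim.
\end{proof}

\subsection{Intertwiners and the canonical element}

Let $\iota_{\mu,p}\colon U\to\Fock(\mu,p)$ be the map $u\mapsto u\Omega$. If the weight lies in $\Lambda$, this map is injective, and so bijective by counting dimensions.

\begin{proposition}\label{prop:intertwiner}
Assume that $\Fock(\mu,p)$ and $\Fock(\mu',p')\otimes\Fock(\mu'',p'')$ have the same weight $\chi\in\Lambda$. Let $A$ be the module map from the former to the latter with $A\Omega=\Omega\otimes\Omega$. Then its component $A_N$ in degree $N$ satisfies $\norm{A_N}\le\exp(CN^{5/6})$.
\end{proposition}

\begin{proof}
We use Hilbert--Schmidt norms. Lemma~\ref{lem:normal} and Proposition~\ref{prop:coercive} apply to operators column by column. Put $r_N=\norm{A_N}$, with $r_N=0$ for $N<0$. Write $\tilde L_n=L_{-n}^*$ for the generators of $\Fock(-\bar\mu,\bar p)$, and for $n>0$ set
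\[
x_N(n)=\norm{L_nA_N},\qquad y_N(n)=\norm{A_NL_{-n}}=\norm{\tilde L_nA_N^*}.
\]
Both vanish for $N<n$. For $N\ge n$, the intertwining property and Lemma~\ref{lem:normal} give
\begin{align*}
y_N(n)&=\norm{L_{-n}A_{N-n}}\le x_{N-n}(n)+Cn\sqrt N\,r_{N-n},\\
x_N(n)&=\norm{\tilde L_{-n}A_{N-n}^*}\le y_{N-n}(n)+Cn\sqrt N\,r_{N-n}.
\end{align*}
Iteration shows that $y_N(n)\le Cn\sqrt N\sum_{j\ge1}r_{N-jn}$. By Proposition~\ref{prop:coercive} for the $\tilde L_n$,
\begin{equation}\label{eq:recursion}
\gamma N^{3/2}r_N^2\le CN\sum_{n>0}n^2\Big(\sum_{j\ge1}r_{N-jn}\Big)^2\qquad(N\ge N_0).
\end{equation}

We prove $r_N\le\exp(BN^{5/6})$ by induction. For large $B$ this holds when $N<N_0$, since $r_0=1$ and $r_N$ is continuous in the parameters. Suppose that it holds below some $N\ge N_0$, and put $\varepsilon=\frac56BN^{-1/6}$. By concavity, $r_M\le\exp(BN^{5/6}-\varepsilon(N-M))$ for $M<N$. The function $x^2/(e^x-1)^2$ is decreasing and integrable on $(0,\infty)$, so
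\[
\sum_{n>0}\frac{n^2}{(e^{\varepsilon n}-1)^2}\le C\varepsilon^{-3}\le CB^{-3}\sqrt N.
\]
Thus \eqref{eq:recursion} gives $r_N^2\le C\gamma^{-1}B^{-3}\exp(2BN^{5/6})$, with $C$ independent of $B$. For large $B$ this completes the induction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:estimate}]
Let $\Fock(\mu,p)$ have weight in $\Lambda$ and let $(\mu',p')$ be arbitrary. Choose $(\mu'',p'')$ such that Proposition~\ref{prop:intertwiner} applies. For $u\in U_N$ we have
\begin{equation}\label{eq:tensor}
A\,\iota_{\mu,p}u=(\iota_{\mu',p'}\otimes\iota_{\mu'',p''})\Delta u,
\end{equation}
and the component of this vector in $\Fock_N\otimes\Fock_0$ is $\iota_{\mu',p'}u\otimes\Omega$. Hence
\[
\norm{\iota_{\mu',p'}u}\le\exp(CN^{5/6})\norm{\iota_{\mu,p}u}.
\]
The weight $(2,1)\in\Lambda$ belongs to a Fock module with $\mu$ imaginary and $p$ real. That module is unitary, so its map $\iota$ is an isometry. Using it on either side of the last inequality, we find that on $U_N$
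\begin{equation}\label{eq:iota}
\norm{\iota_{\mu,p}}\le e^{CN^{5/6}}\ \text{ for all weights},\qquad
\norm{\iota_{\mu,p}^{-1}}\le e^{CN^{5/6}}\ \text{ for weights in }\Lambda.
\end{equation}
Let $(\cdot,\cdot)$ be the bilinear form on $\Fock$ that agrees with the inner product on monomials. The transpose of $L_{-n}$ on $\Fock(-\mu,p)$ is $L_n$ on $\Fock(\mu,p)$. Therefore $K_\chi(u,u')=(\iota_{-\mu,p}u,\iota_{\mu,p}u')$, and both estimates follow from \eqref{eq:iota}.
\end{proof}

From now on we fix $\lambda=(c,h)$ with $c>0$ and $h\ge0$. Let $P_\lambda$ be the set of $\hbar$ in $\C\setminus((-\infty,0]\cup[c,\infty))$ for which $K_{\lambda/\hbar}$ is degenerate on $V$. We call the other points of this domain \emph{admissible}. The domain consists of the $\hbar\ne0$ with $c/\hbar\notin(-\infty,1]$. By Lemma~\ref{lem:poles}, $P_\lambda$ is empty if $h=0$. If $h>0$ it avoids $(0,c)$ by positivity. It is closed and discrete, because locally it is the zero set of one of the functions $Z_N(\lambda/\hbar)$.

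\begin{corollary}\label{cor:bounds}
Let $\chi\in\C\lambda$. In degree $N$, the coproduct of $V$, the pairing $K_\chi$, and the element $F_{\lambda/\hbar}$ for admissible $\hbar$ have norm at most $\exp(CN^{5/6})$. The operator $L_{N-M}\colon V_N\to V_M$ of $V(\chi)$ has norm at most $C\exp(C(M+N)^{5/6})$.
\end{corollary}

\begin{proof}
First let $V=U$. For the coproduct, use \eqref{eq:tensor} with two unitary factors of weight $(2,1)$, and then \eqref{eq:iota}. On a Fock module, $L_{N-M}\colon\Fock_N\to\Fock_M$ is polynomially bounded in $M+N$, so the last claim holds for all weights in $\Lambda$. The action of $L_n$ on $U$ is an affine function of the weight, and $\Lambda$ is open. So the claim holds for every weight.

All bounds except the one for $F$ pass to the quotient $U'$. For $F$, apply Lemma~\ref{lem:poles} and the maximum principle on a small circle around $h=0$ whose punctured disc lies in $\Lambda$.
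\end{proof}

\subsection{Small values of $\hbar$}

The weight $\lambda/\hbar$ leaves every compact set as $\hbar\to0$, so the classical limit needs a separate argument. Put $F_N(\hbar)=F_{\lambda/\hbar,N}$ and $\lambda_n=\lambda([L_n,L_{-n}])$.

\begin{proposition}\label{prop:small}
The rational function $F_N$ is regular at $0$. Its Taylor coefficients $F_N^{(r)}$ satisfy
\[
\Big\lVert F_N(\hbar)-\sum_{r<m}\hbar^rF_N^{(r)}\Big\rVert\le C_m\hbar^m\exp(C_mN^{5/6})\qquad(0<\hbar\le c/4,\ m\ge0).
\]
If $N>0$ and $V_N\ne0$, then $F_N^{(0)}=0$ and $F_N^{(1)}=\lambda_N^{-1}L_{-N}\otimes L_{-N}$.
\end{proposition}

\begin{proof}
Let $N>0$. The leading terms are computed as in \cite[Section 3]{al}. Use ordered monomials in the $L_{-n}$ as a basis of $V$, omitting $L_{-1}$ if $h=0$. The pairing of monomials of lengths $l$ and $l'$ is a polynomial in $1/\hbar$ of degree at most $\min(l,l')$. For $l=l'$ this degree is attained exactly on the diagonal. After multiplying the entries by $\hbar^{(l+l')/2}$, the matrix therefore tends to an invertible diagonal matrix. This gives regularity and the two leading terms.

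Put $\chi_0=2\lambda/c$. For $0<\hbar\le c/4$ the pairings of $\chi_0$ and $\lambda/\hbar-\chi_0$ are both positive. Keeping only the component of $\Delta u$ in $V_N\otimes V_0$ in \eqref{eq:multiplicative} gives $K_{\lambda/\hbar}(\bar u,u)\ge K_{\chi_0}(\bar u,u)$. Inversion reverses this inequality, so
\begin{equation}\label{eq:monotone}
\norm{F_N(\hbar)}\le B_N:=\norm{F_{\chi_0,N}}\le\exp(CN^{5/6})\qquad(0<\hbar\le c/4).
\end{equation}

We extend this bound to a disc around $0$. Let $q(t)=Z_N(t\lambda)$, where the factor with $j=k=1$ is omitted if $h=0$. By Lemma~\ref{lem:poles}, $q(t)F_N(1/t)$ is a polynomial, and $\deg q\le N^2$. The zeros $t_i$ of $q$ are $O(N^2)$. To see this, choose $|\beta|\ge1$, so that $\beta=ct/6+O(1)$. Then $th=h_{jk}(ct)$ implies
\[
t\big(h+\tfrac c{24}(j^2-1)\big)=O(N^2).
\]
The bracket is bounded away from zero unless $h=0$ and $j=1$, and in that case $\beta=-(k+1)/2$.

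Regularity at $0$ now shows that $F_N(\hbar)=Q(\hbar)/\prod_i(1-t_i\hbar)$ for a polynomial $Q$ of degree at most $N^2$. Let $\delta=\delta_0N^{-4}$ with a small constant $\delta_0$. For $|\hbar|\le\delta$ the modulus of the denominator lies between $1/2$ and $2$, so $\norm Q\le2B_N$ on $[0,\delta]$. Markov's inequality gives $\norm{Q^{(r)}(0)}\le2B_N(2N^4/\delta)^r$. Hence $\norm{F_N}\le4eB_N$ on the disc of radius $\rho=\delta_0N^{-8}/2$.

By Cauchy's estimates, $\norm{F_N^{(r)}}\le4eB_N\rho^{-r}$, and the remainder of order $m$ is at most $C_mB_N(\hbar/\rho)^m$ for $\hbar\le\rho/2$. For $\rho/2\le\hbar\le c/4$ the same bound follows from \eqref{eq:monotone} by estimating each term separately. The factor $\rho^{-m}$ is polynomial in $N$ and is absorbed into the exponential.
\end{proof}

\section{Quantizing Virasoro coadjoint orbits}\label{sec:virasoro}

We encode the jet of a function at a point of the orbit as a bilinear form on $V$, which we call a kernel. On kernels the star product is a conjugated matrix product, so associativity is immediate once convergence is known. We then assemble the jets into functions.

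\subsection{Kernels}

Let $\Ker=(V\otimes V)^*$, and write $a_{MN}$ for the restriction of $a\in\Ker$ to $V_M\otimes V_N$. Dualizing $\Delta$ makes $\Ker$ a commutative algebra. By \eqref{eq:multiplicative}, $K_\chi K_{\chi'}=K_{\chi+\chi'}$ and $K_0=1$. For $\chi\in\C\lambda$, the module $V(\chi)$ defines a right action of $\lie g$ and a family of kernels:
\[
(a\ract_\chi\xi)(u,u')=a(u,\xi u')-a(\xi^tu,u'),\qquad X^\chi_\xi(u,u')=K_\chi(u,\xi u').
\]
We abbreviate $\ract_0$ to $\ract$. Since $\Delta$ is a module map,
\[
(ab)\ract_{\chi+\chi'}\xi=(a\ract_\chi\xi)\,b+a\,(b\ract_{\chi'}\xi),\qquad
X_\xi^{\chi+\chi'}=X_\xi^\chi K_{\chi'}+K_\chi X_\xi^{\chi'}.
\]
So $\ract$ is an action by derivations. The kernel $K_{-\chi}X_\xi^\chi$ is additive and polynomial in $\chi$, hence linear. Put $j_\xi=K_{-\lambda}X^\lambda_\xi$. Using $K_\chi\ract_\chi\xi=0$, we obtain for $\chi=\lambda/\hbar$
\begin{equation}\label{eq:kernelrules}
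(K_\chi a)\ract_\chi\xi=K_\chi(a\ract\xi),\qquad K_\chi j_\xi=\hbar X_\xi^\chi,\qquad j_\eta\ract\xi=j_{[\eta,\xi]}.
\end{equation}
Also $j_\xi(1,1)=\lambda(\xi)$.

\begin{lemma}\label{lem:jets}
For $u\in U$ we have $(a\ract u)(1,1)=a(1,u)$ and $(a\ract\omega(u))(1,1)=a(u,1)$. A kernel $a$ is determined by the numbers $(a\ract D)(1,1)$ with $D\in\univ\lie g$.
\end{lemma}

\begin{proof}
The action $\ract$ is dual to the action $\xi(u\otimes u')=\omega(\xi)u\otimes u'+u\otimes\xi u'$. The two formulas hold because $\lie n_+$ annihilates $1$. In particular, the submodule generated by $1\otimes1$ contains $1\otimes V$. Since $L_n(u\otimes u')=-L_{-n}u\otimes u'+u\otimes L_nu'$, it contains $V_M\otimes V$ by induction on $M$.
\end{proof}

\subsection{Continuity}

\begin{definition}
For $R\ge1$ put
\[
w_R(M,N)=\exp\big(R|M-N|^\sigma-R^{-1}(M+N)^\sigma\big),\qquad\norm a_R=\sum_{M,N}w_R(M,N)\norm{a_{MN}}.
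\]
Let $\Ker_\sigma$ be the Fr\'echet space of kernels for which all these norms are finite.
\end{definition}

Such a kernel decays quickly away from the diagonal and may grow slowly along it. Since $\sigma>5/6$, Corollary~\ref{cor:bounds} shows that every $K_\chi$ lies in $\Ker_\sigma$. It also gives $\norm{X^\chi_{L_n}}_R\le C_Re^{R|n|^\sigma}$, so $\xi\mapsto X^\chi_\xi$ extends continuously to Gevrey vector fields. For admissible $\hbar$ and $\chi=\lambda/\hbar$ define
\[
(a\circ_\chi b)(u,u')=\sum_{L=0}^\infty\ \sum_{u_i\in V_L}a(u,u_i)\,b(u^i,u'),\qquad
a*_\hbar b=K_{-\chi}\big((K_\chi a)\circ_\chi(K_\chi b)\big).
\]

\begin{theorem}\label{thm:kernels}
The commutative product and the products $*_\hbar$ are continuous and associative on $\Ker_\sigma$, with unit $1$. The continuity estimates are locally uniform in $\hbar$, and $a*_\hbar b$ is holomorphic in $\hbar$. The Lie algebra $\lie g$ acts by continuous derivations of all these products, and
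\begin{equation}\label{eq:base}
(a*_\hbar b)(1,1)=\sum_{N=0}^\infty\ \sum_{u_i\in V_N}a(1,u_i)\,b(u^i,1).
\end{equation}
\end{theorem}

\begin{proof}
We use repeatedly that $x\mapsto x^\sigma$ is subadditive. By Corollary~\ref{cor:bounds},
\begin{equation}\label{eq:pointwise}
\norm{(ab)_{MN}}\le e^{C(M+N)^{5/6}}\sum_{\substack{M_1+M_2=M\\N_1+N_2=N}}\norm{a_{M_1N_1}}\,\norm{b_{M_2N_2}}.
\end{equation}
In each term $(M_1+N_1)^\sigma+(M_2+N_2)^\sigma\le2(M+N)^\sigma$, and therefore
\[
w_R(M,N)\,e^{C(M+N)^{5/6}}\le C_R\,w_{4R}(M_1,N_1)\,w_{4R}(M_2,N_2).
\]
This proves $\norm{ab}_R\le C_R\norm a_{4R}\norm b_{4R}$.

Similarly $\norm{(a\circ_\chi b)_{MN}}\le\sum_Le^{CL^{5/6}}\norm{a_{ML}}\norm{b_{LN}}$. Here we use
\[
(M+L)^\sigma+(L+N)^\sigma+L^\sigma\le3(M+N)^\sigma+2|M-L|^\sigma+2|L-N|^\sigma
\]
and $e^{CL^{5/6}}\le C_R\exp(L^\sigma/(3R))$ to obtain
\[
w_R(M,N)\,e^{CL^{5/6}}\le C_R\,w_{3R}(M,L)\,w_{3R}(L,N).
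\]
Thus $\norm{a\circ_\chi b}_R\le C_R\norm a_{3R}\norm b_{3R}$. Applying this twice shows that the double series for a triple product converges absolutely. So $\circ_\chi$ is associative, with unit $K_\chi$.

Multiplication by $K_\chi$ is a topological automorphism of the space $\Ker_\sigma$, with inverse $K_{-\chi}$. Hence $*_\hbar$ is continuous and associative with unit $1$. All series converge locally uniformly in $\hbar$ and have holomorphic terms.

For $\xi\in\lie g$ the definitions give $a\circ_\chi X_\xi^\chi-X_\xi^\chi\circ_\chi a=a\ract_\chi\xi$. With \eqref{eq:kernelrules} this becomes
\[
a*_\hbar j_\xi-j_\xi*_\hbar a=\hbar\,a\ract\xi.
\]
So $\ract\,\xi$ is continuous and is a derivation of $*_\hbar$. Finally, $K_\chi(1,\cdot)$ vanishes in positive degrees, so $(K_\chi a)(1,u)=a(1,u)$ and $(K_\chi b)(u,1)=b(u,1)$. This proves \eqref{eq:base}.
\end{proof}

\subsection{Functions on the orbit}

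\begin{definition}
The space $\A(\orb_\lambda)$ consists of the functions $f\colon G\to\C$ for which there is a continuous map $G\to\Ker_\sigma$, $g\mapsto f^g$, such that $f(g)=f^g(1,1)$ and
\begin{equation}\label{eq:flat}
\frac d{dt}f^{g\exp(t\xi)}=f^{g\exp(t\xi)}\ract\xi
\end{equation}
for all $g\in G$ and all real trigonometric polynomial vector fields $\xi$. Its seminorms are $\sup_{g\in S}\norm{f^g}_R$, for $S\subseteq G$ compact and $R\ge1$.
\end{definition}

It suffices to check \eqref{eq:flat} on each component $(M,N)$. Indeed, the right hand side is continuous in $t$, so the integrated equation then holds in $\Ker_\sigma$. Iterating \eqref{eq:flat} gives
\begin{equation}\label{eq:derivatives}
(Df)(g)=(f^g\ract D)(1,1)\qquad(D\in\univ\lie g).
\end{equation}
By Lemma~\ref{lem:jets}, $f^g$ is therefore determined by $f$. If $\xi$ lies in the Lie algebra of $H$, then $\xi$ and $\xi^t$ annihilate $1\in V(0)$, so $\xi f=0$. Thus $f$ is a function on $\orb_\lambda$.

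\begin{proposition}\label{prop:local}
All local polynomial functionals belong to $\A(\orb_\lambda)$, and $J_\xi^g=j_{\Ad_{g^{-1}}\xi}$.
\end{proposition}

\begin{proof}
The map $g\mapsto j_{\Ad_{g^{-1}}\xi}$ is continuous and satisfies \eqref{eq:flat} by \eqref{eq:kernelrules}. Its value at $(1,1)$ is $J_\xi(g)$.

Put $\tau(\theta)=\sum_nj_{L_n}e^{-in\theta}\in\Ker$. Only $n=N-M$ contributes to the component $(M,N)$. By Corollary~\ref{cor:bounds} and \eqref{eq:pointwise}, the component $(M,N)$ of a fixed product of derivatives of $\tau$ is $e^{i(M-N)\theta}$ times a tensor of norm at most $C\exp(C(M+N)^{5/6})$. Integrating such a product against a Gevrey function gives an element of $\Ker_\sigma$ that depends continuously on the function.

The formula for the adjoint action shows that, componentwise,
\[
\tau^g(\theta):=\sum_nJ_{L_n}^ge^{-in\theta}=(g^{-1})'(\theta)^2\,\tau(g^{-1}(\theta))+s_g(\theta),
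\]
where the scalar Gevrey function $s_g$ comes from the Schwarzian and is continuous in $g$. Given the functional \eqref{eq:local}, define $f^g$ by replacing $T_g$ with $\tau^g$. After the substitution $\theta\mapsto g(\theta)$, this is a finite sum of integrals of the kind just considered, with Gevrey coefficients continuous in $g$. So $g\mapsto f^g$ is continuous into $\Ker_\sigma$. Equation \eqref{eq:flat} holds componentwise for $\tau^g(\theta)$, and hence for $f^g$ by the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:virasoro}]
Since $G$ is metrizable, the space of continuous maps $G\to\Ker_\sigma$ is complete. The integrated form of \eqref{eq:flat} is a closed condition, so $\A(\orb_\lambda)$ is complete. Define the products by
\[
(ff')^g=f^gf'^g,\qquad(f*_\hbar f')^g=f^g*_\hbar f'^g.
\]
By Theorem~\ref{thm:kernels} the right hand sides are continuous in $g$ and satisfy \eqref{eq:flat}. The first product is the pointwise product of functions. Both inherit associativity and continuity from $\Ker_\sigma$. The map $\hbar\mapsto f*_\hbar f'$ is locally bounded and is holomorphic at each $g$, so it is holomorphic by Cauchy's formula.

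Left translation by $g_0$ replaces $f^g$ by $f^{g_0^{-1}g}$. It therefore preserves $\A(\orb_\lambda)$, its topology and its products. By \eqref{eq:base}, \eqref{eq:derivatives} and Lemma~\ref{lem:jets}, $f*_\hbar f'$ is the sum of the series \eqref{eq:al}. The remaining claims are Proposition~\ref{prop:local} and the remarks before Corollary~\ref{cor:bounds}.
\end{proof}

\subsection{Classical limit and positive linear functionals}

\begin{proof}[Proof of Main Theorem~\ref{main:limit}]
For $a,b\in\Ker_\sigma$ put $c_r(a,b)=\sum_N\langle a_{0N}\otimes b_{N0},F_N^{(r)}\rangle$. Since $w_2(0,N)=\exp(\frac32N^\sigma)$, Proposition~\ref{prop:small} and \eqref{eq:base} show that $c_r$ is a continuous bilinear form and that
\[
\Big|(a*_\hbar b)(1,1)-\sum_{r<m}\hbar^rc_r(a,b)\Big|\le C_m\hbar^m\norm a_2\norm b_2\qquad(0<\hbar\le c/4).
\]
The function $C_r(f,f')(g)=c_r(f^g,f'^g)$ is the termwise Taylor coefficient of \eqref{eq:al}, and we obtain the expansion uniformly on compact sets. By \eqref{eq:flat}, a left-invariant derivative of the remainder is a finite sum of remainders for pairs $f^g\ract D$, $f'^g\ract D'$. So the same estimate covers all derivatives. Proposition~\ref{prop:small} also gives $C_0(f,f')=ff'$ and
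\[
C_1(f,f')=-\sum_{n>0,\ \lambda_n\ne0}\lambda_n^{-1}(L_{-n}f)(L_nf'),
\]
whose antisymmetrization is $i$ times the Poisson bracket of the orbit.

Define $a^*(u,u')=\overline{a(\bar u',\bar u)}$. This is an antilinear isometric involution of the commutative algebra $\Ker_\sigma$, and it commutes with $\ract\,\xi$ for real $\xi$. Hence $\bar f\in\A(\orb_\lambda)$, with $\bar f^g=(f^g)^*$. Now let $0<\hbar<c$ and $\chi=\lambda/\hbar$. Then $K_\chi$ is real and positive definite on $V$, so we can choose a basis with $u_i=u^i=\bar u_i$. In this basis $\circ_\chi$ is the matrix product and $^*$ is the adjoint. Consequently $\overline{f*_\hbar f'}=\bar f'*_\hbar\bar f$, and \eqref{eq:base} gives
\[
(\bar f*_\hbar f)(g)=\sum_i|f^g(u_i,1)|^2\ge0.
\]

Let $\mathcal D$ be the space of vectors $v=\sum_Nv_N$ in the Hilbert completion of $V(\chi)$ with $\sum_Ne^{RN^\sigma}\norm{v_N}<\infty$ for all $R$. By Corollary~\ref{cor:bounds} it does not matter whether we use the norm of $V$ or that of $V(\chi)$. Let $Q(f)$ be the matrix $(K_\chi f^e)(u_i,u_j)$, where $e$ is the identity of $G$. Its blocks are $O(w_R(M,N)^{-1})$ for every $R$. Since $M^\sigma\le N^\sigma+|M-N|^\sigma$, it maps $\mathcal D$ into $\mathcal D$. By the definition of $*_\hbar$, the map $Q$ is a unital $^*$-representation, and $Q(J_\xi)=\hbar\pi(\xi)$ by \eqref{eq:kernelrules}.
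\end{proof}

\section{Quantizing coadjoint orbits of loop groups}\label{sec:loop}

Affine algebras have a Casimir element, and we use it to show that the canonical element acts on tensor products of evaluation representations as a distribution. We then choose an algebra of polynomials whose coefficients can be multiplied by this distribution.

\subsection{Orbits and polynomials}

Let $\lie g=\lie k_\C[z,z^{-1}]\oplus\C\mathbf c$, with the Chevalley anti-involution. We use the standard normalized form $(\cdot,\cdot)$ on weights \cite{kac}. Every coadjoint orbit of level $k>0$ passes through a point $i\lambda$, where $\lambda$ is a real dominant weight of level $k$ \cite[Section 4.3]{ps}. Then $\orb=LK/H$, and $H$ is isomorphic to the centralizer of an element of $K$, so it is compact and connected. Its complexified Lie algebra $\lie l$ is spanned by the Cartan subalgebra $\lie t$ of $\lie k_\C$ and the root spaces with $(\lambda,\alpha)=0$.

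Let $\lie n_\pm$ be the sum of the root spaces with $\pm(\lambda,\alpha)>0$. Theorem~\ref{thm:al} applies with $\lie g_0=\lie l\oplus\C\mathbf c$, if we give degree one to the simple roots that are not orthogonal to $\lambda$.

Fix a faithful self-dual unitary representation $E$ of $K$. For $m\in\Z^n$ put $|m|=\sum_i|m_i|$ and $\Sigma m=\sum_im_i$.

\begin{definition}
For $A\ge0$, let $\mathcal E_n^A$ be the Fr\'echet space of $\End(E^{\otimes n})$-valued distributions $\varphi=\sum_m\varphi_me^{im\cdot x}$ on $(S^1)^n$ for which
\[
\norm\varphi_{A,R}=\sum_m(1+|m|)^{-A}(1+|\Sigma m|)^R\norm{\varphi_m}
\]
is finite for every $R\ge0$. Such a distribution defines the function
\[
f_\varphi(g)=\int\tr\big((g(x_1)\otimes\dots\otimes g(x_n))\,\varphi(x)\big)\,dx
\]
on $LK$. The space $\Pol(\orb)$ consists of all right $H$-invariant finite sums of such functions, for arbitrary $n$ and $A$.
\end{definition}

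Thus $\varphi$ has finite order and is smooth under simultaneous rotation of its variables. This property is preserved by tensor products and by multiplication with smooth functions, so $\Pol(\orb)$ is an $LK$-stable algebra. The current at $gH$ is a linear combination of $g'g^{-1}$ and a conjugate by $g$ of a constant. By self-duality the entries of $g^{-1}$ are linear in those of $g$. A local polynomial functional of the current, with a smooth test function, is therefore a sum of terms $f_\varphi$ in which $\varphi_m$ is a polynomial in $m$ times a rapidly decreasing function of $\Sigma m$. So it belongs to $\Pol(\orb)$.

Let $\pi_x$ be the representation of $\lie g$ on $E^{\otimes n}$ given by evaluation at $x\in(S^1)^n$. Then $Df_\varphi=f_{\pi_x(D)\varphi}$ for $D\in\univ\lie g$.

\subsection{The canonical element in evaluation representations}

Choose positive root vectors $e_\alpha$, counted with multiplicity, such that the $e_{-\alpha}=e_\alpha^t$ form the dual basis and $e_\alpha-e_{-\alpha}$ lies in the compact real form. Let $\chi=\lambda/\hbar$, and let $U^{(r)}$ be the finite-dimensional span of the elements of $U$ of weight $-\mu$ with $(\lambda,\mu)=r$. The possible values of $r$ form a closed discrete subset of $[0,\infty)$.

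On a vector of weight $\chi-\mu$ in $M(\chi)$, the Casimir operator \cite[Chapter 2]{kac} gives
\[
\sum_{\alpha>0}e_{-\alpha}e_\alpha=(\chi+\rho,\mu)-\tfrac12(\mu,\mu),
\]
where $\rho$ is the Weyl vector, of level $h^\vee$. Both $(\mu,\mu)$ and $(\rho-h^\vee\lambda/k,\mu)$ depend only on the restriction of $\mu$ to $\lie t$. Moving the roots of $\lie l$ to the right hand side, we find that on $U^{(r)}$
\begin{equation}\label{eq:casimir}
\sum_{(\lambda,\alpha)>0}e_{-\alpha}e_\alpha=\kappa r+\ad(b),\qquad\kappa=\frac1\hbar+\frac{h^\vee}k.
\end{equation}
Here $b\in\univ\lie l$ is independent of $r$ and $\hbar$, and is Hermitian in every unitary representation of $H$. If $\hbar\notin\R$ and $r>0$, the operator \eqref{eq:casimir} is invertible. So no non-zero vector of positive degree is annihilated by $\lie n_+$, and $K_\chi$ is non-degenerate.

Invariance of the pairing means that $\sum_ie_\alpha u_i\otimes u^i=\sum_iu_i\otimes e_{-\alpha}u^i$. Apply $e_{-\alpha}\otimes1$, sum over $\alpha$, and apply $1\otimes\omega$. For the components $\mathbf F^{(r)}$ of $\mathbf F$ this gives
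\begin{equation}\label{eq:abrr}
\big(\kappa r+\ad(b)\otimes1\big)\mathbf F^{(r)}=-\sum_{(\lambda,\alpha)>0}(e_{-\alpha}\otimes e_\alpha)\,\mathbf F^{(r-(\lambda,\alpha))}.
\end{equation}

Fix $n$ and $n'$, and write
\[
\Phi^{(r)}(x,y)=(\pi_x\otimes\pi_y)\mathbf F^{(r)}=\sum_{p,q}\Phi^{(r)}_{p,q}\,e^{i(q\cdot y-p\cdot x)}.
\]
Here $p\in\Z^n$ and $q\in\Z^{n'}$ have non-negative entries, and $|p|=|q|$. The group $H$ acts unitarily on $\End(E^{\otimes n})$ through $\pi_x$, with weights that do not depend on $x$. So $b$ acts there by a Hermitian operator $b_x$ whose finite spectrum $S_n$ does not depend on $x$. Put
\[
P_n=\{-k/h^\vee\}\cup\{\hbar\ne0\mid-\kappa r\in S_n\text{ for some }r>0\text{ with }U^{(r)}\ne0\}.
\]
This is a closed countable subset of $\R$. It does not contain $0$ and can accumulate only at $-k/h^\vee$.

\begin{proposition}\label{prop:fusion}
Each $\Phi^{(r)}_{p,q}$ is holomorphic on $\C\setminus P_n$. For every compact set $Y\subseteq\C\setminus P_n$ there is $B\ge0$ such that
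\begin{equation}\label{eq:moderate}
\sum_{r,p,q}(1+|p|)^{-B}\sup_{\hbar\in Y}\norm{\Phi^{(r)}_{p,q}}<\infty.
\end{equation}
Near a point $\hbar_0\in P_n\setminus\{-k/h^\vee\}$ the same holds after multiplication by a fixed power of $\hbar-\hbar_0$.
\end{proposition}

\begin{proof}
For $r>0$ the operator
\[
(\kappa r+b_x)^{-1}=\hbar\big(r(1+\hbar h^\vee/k)+\hbar b_x\big)^{-1}
\]
is holomorphic on $\C\setminus P_n$, including at $0$, and has norm at most $C/r$ on $Y$. The operators $\pi_x(e_{\pm\alpha})$ are bounded uniformly in $\alpha$ and $x$. So \eqref{eq:abrr} proves holomorphy, and the numbers $s_r=\sup_{\hbar\in Y,\,x,y}\norm{\Phi^{(r)}(x,y)}$ satisfy
\[
s_r\le\frac Cr\sum_{(\lambda,\alpha)>0}s_{r-(\lambda,\alpha)}.
\]
Let $\delta$ be the smallest positive value of $(\lambda,\alpha)$. The number of $\alpha$ for which $(\lambda,\alpha)$ lies in an interval of length $\delta$ is uniformly bounded. Hence $S(T)=\sum_{r\le T}s_r$ satisfies $S(T+\delta)\le(1+C/T)S(T)$ for $T\ge\delta$, and so grows polynomially.

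An element of weight $-\mu$ acts non-trivially on $E^{\otimes n}$ only if $\mu|_{\lie t}$ is a difference of two weights of this space. Therefore $\Phi^{(r)}_{p,q}\ne0$ implies $\big|r-k|p|\big|\le C$. There are polynomially many pairs $(p,q)$ with given $|p|$, and $\norm{\Phi^{(r)}_{p,q}}\le s_r$. This proves \eqref{eq:moderate}.

Near $\hbar_0$ only finitely many of the operators $\kappa r+b_x$ become singular. A power of $\hbar-\hbar_0$ removes the poles arising in these steps, and the estimate for large $r$ is unchanged.
\end{proof}

\subsection{Convergence of the star product}

\begin{proof}[Proof of Main Theorem~\ref{main:loop}]
Let $\varphi\in\mathcal E_n^A$ and $\psi\in\mathcal E_{n'}^A$. The series \eqref{eq:al} for $f_\varphi$ and $f_\psi$ corresponds to the distribution
\begin{equation}\label{eq:loopproduct}
\varphi*_\hbar\psi=\sum_{r,p,q,m,m'}\Phi^{(r)}_{p,q}(\varphi_m\otimes\psi_{m'})\,e^{i(m-p)\cdot x+i(m'+q)\cdot y}.
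\end{equation}
For one term put $N=|p|=|q|$, $Z=1+|m-p|+|m'+q|$ and $s=1+|\Sigma m|$. Since $\Sigma p=N$, we have $1+N\le Zs$. Also $1+|m|$ and $1+|m'|$ are at most $Z(1+N)$. Together these give
\[
Z^{-B-4A}\le s^{B+2A}(1+N)^{-B}(1+|m|)^{-A}(1+|m'|)^{-A}.
\]
The entries of the new frequency $(m-p,m'+q)$ sum to $\Sigma m+\Sigma m'$. By \eqref{eq:moderate}, the series \eqref{eq:loopproduct} therefore converges absolutely in $\mathcal E_{n+n'}^{B+4A}$, uniformly for $\hbar\in Y$, and
\begin{equation}\label{eq:loopestimate}
\norm{\varphi*_\hbar\psi}_{B+4A,R}\le C\norm\varphi_{A,R+B+2A}\norm\psi_{A,R}.
\end{equation}
Its sum is holomorphic off $P_n$ and meromorphic off $-k/h^\vee$. Taking for $Y$ a disc around $0$ shows that its Taylor series converges there. The coefficients can be computed termwise, so they are those of the formal star product.

Let $\hbar\notin P=\bigcup_nP_n$. All remaining claims are identities that are continuous in $\hbar$, so we may assume $\hbar\notin\R$. Then the product is given by \eqref{eq:al} and depends only on the two functions, not on the chosen distributions. It is $LK$-invariant because the derivatives are left-invariant. It preserves right $H$-invariance because each $\mathbf F^{(r)}$ is $H$-invariant.

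To prove associativity, apply \eqref{eq:loopestimate} twice. The series for $(f*_\hbar f')*_\hbar f''$ and $f*_\hbar(f'*_\hbar f'')$ then converge absolutely, when both copies of $\mathbf F$ are expanded into the terms $\Phi^{(r)}_{p,q}$. This remains true if we split each term into its boundedly many $\lie t$-weight components in the separate tensor factors. We may thus group both series by the total weights of the operators acting on $f$ and on $f''$. Corresponding groups agree by \eqref{eq:cocycle}, since $\lie g_0$ annihilates $f'$. Finally, the commutation relations of the currents are \eqref{eq:commutator}.
\end{proof}

\end{document}
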